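\documentclass[runningheads]{llncs}

\usepackage{amsmath,amssymb,xspace}
\usepackage[plainpages=false]{hyperref}

\newcommand{\NP}{$\mathcal{NP}$\xspace}
\newcommand{\NPC}{\mbox{$\mathcal{NP}$-complete}\xspace}
\newcommand{\NPH}{\mbox{$\mathcal{NP}$-hard}\xspace}
\newcommand{\sefe}{SEFE\xspace}
\newcommand{\esefe}{{\scshape Embedded SEFE}\xspace}
\newcommand{\betp}{{\scshape Betweenness}\xspace}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}

\begin{document}

\title{SEFE is NP-Complete for Four Paths,\\ and a Dichotomy for Embedded Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{SEFE is NP-Complete for Four Paths}
\institute{}
\maketitle

\begin{abstract}
We study the \emph{Simultaneous Embedding with Fixed Edges} (\sefe) problem when the embeddings of the $k$ input graphs cannot be chosen. For graphs with prescribed embeddings, the problem is known to be polynomial-time solvable if $k\le 3$ and \NPH if $k\ge 14$ [Angelini, Di Battista, and Frati, IJCGA (2013)].

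We close this gap, and we do so with the simplest connected graphs: \sefe is \NPC already for \emph{four paths}. The number four is optimal, since three forests can be tested in linear time. The problem is also \NPC for four triangulations in which no edge belongs to more than two graphs. Finally, we determine which patterns of shared edges cause the hardness. Fix a graph $\Pi$ specifying which pairs of input graphs may have common edges. Then \sefe of embedded graphs is polynomial-time solvable if $\Pi$ has no cycle of length at least four, and it is \NPC otherwise.
\end{abstract}

\section{Introduction}\label{se:introduction}

Consider $k$ planar graphs $G_1,\dots,G_k$ with a common vertex set $V$. A \emph{simultaneous embedding with fixed edges} (\sefe) of these graphs is a drawing of their union whose restriction to each $G_i$ is planar. The \emph{\sefe problem} asks whether such a drawing exists~\cite{ek}. It arises when several relations on the same objects have to be compared visually, and it generalizes many notions of constrained planarity~\cite{schaefer}; see~\cite{bkr} for a survey.

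For arbitrary planar graphs, the complexity of the problem is now known for every $k$. Fink, Pfretzschner, and Rutter~\cite{fpr} very recently gave a cubic-time algorithm for $k=2$, and Gassner \emph{et al.}~\cite{gjpss} proved the problem \NPC for $k\ge3$. Hardness persists under \emph{sunflower intersection}, that is, when all pairs of graphs have the same common edges~\cite{schaefer}. In this setting, Angelini, Da Lozzo, and Neuwirth~\cite{adn} proved hardness for three biconnected graphs sharing a tree and for three graphs sharing a star, and Depian \emph{et al.}~\cite{dffgpr} proved it for three graphs whose union has bounded pathwidth.

In the sunflower setting, all the difficulty lies in choosing the embeddings. Indeed, by a theorem of J\"unger and Schulz~\cite{js}, embeddings of the input graphs that agree on the common graph can always be merged into a \sefe. It is therefore natural to ask how hard the problem is, for general intersections, when there is nothing to choose. We write \esefe for the version in which each $G_i$ comes with a prescribed embedding. Angelini, Di Battista, and Frati~\cite{adf} proved that this version is solvable in quadratic time for $k=3$ and is \NPH for $k\ge14$. To the best of our knowledge, the cases $4\le k\le13$ have remained open, and no hardness result was known for a bounded number of trees. For such simple graphs, it is known that a tree and a planar graph always have a \sefe~\cite{frati}, while three paths may have none~\cite{brass}.

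In this paper we prove that \sefe is \NPC for \emph{four paths} (Theorem~\ref{th:paths}). A path has a single embedding, so this settles the complexity of \esefe for every $k$. Three forests are easily tested in linear time (Proposition~\ref{pr:three}), so it also settles the complexity of \sefe for $k$ paths, $k$ trees, and $k$ forests. At the other end of the connectivity range, we prove hardness for four triangulations (Theorem~\ref{th:triangulations}).

We then identify what makes the fourth graph harmful. Let $\Pi$ be a graph on $\{1,\dots,k\}$. An instance has \emph{pattern} $\Pi$ if $G_i$ and $G_j$ have no common edge whenever $i\neq j$ are not adjacent in $\Pi$. We prove that \esefe with pattern $\Pi$ is polynomial-time solvable if $\Pi$ contains no cycle of length at least four, and is \NPC for every other $\Pi$ (Theorem~\ref{th:dichotomy}). The positive side is a consequence of the algorithm in~\cite{adf}; our contribution is that it reaches every tractable pattern, unless $\mathcal{P}=\mathcal{NP}$. Table~\ref{tb:complexity} collects the results.

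Our starting point is the reduction from \betp in~\cite{adn}. There, two graphs copy an ordering along a chain of common stars, while a third graph tests one constraint on each copy. This relies on common vertices of high degree whose edges can be permuted at will, and such vertices exist neither in paths nor in embedded graphs. We replace them with subgraphs that are allowed to cross themselves. Each of them consists of two kinds of edges, one shared by $G_2$ and $G_3$ and the other shared by $G_1$ and $G_4$. The second kind makes the subgraph connected, so that from the outside it behaves like a vertex whose edges can be ordered arbitrarily. The first kind tests the constraints from the inside.

Sect.~\ref{se:preliminaries} contains definitions and topological facts. Sect.~\ref{se:paths} deals with paths, and Sect.~\ref{se:embedded} with embedded graphs, triangulations, and the dichotomy. Sect.~\ref{se:conclusions} lists some open problems.

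\begin{table}[tb]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
{\bf Input graphs} & $\mathbf{k}$ & {\bf Pattern} & {\bf Complexity}\\
\hline
planar & $k=2$ & any & $O(n^3)$ (\cite{fpr})\\
planar & $k\ge3$ & complete & NPC (\cite{gjpss})\\
\hline
forests & $k\le3$ & any & $O(n)$ (Prop.~\ref{pr:three})\\
paths & $k\ge4$ & complete & NPC (Th.~\ref{th:paths})\\
triangulations & $k=4$ & $4$-cycle & NPC (Th.~\ref{th:triangulations})\\
\hline
embedded & $k\le3$ & any & $O(n^2)$ (\cite{adf})\\
embedded & $k\ge14$ & complete & NP-hard (\cite{adf})\\
embedded & any & no cycle of length $\ge4$ & polynomial (Th.~\ref{th:dichotomy})\\
embedded & $k\ge 4$ & has a cycle of length $\ge4$ & NPC (Th.~\ref{th:dichotomy})\\
\hline
\end{tabular}
\vspace{3mm}
\caption{Complexity of \sefe for $k$ graphs on $n$ vertices.}\label{tb:complexity}
\end{table}

\section{Preliminaries}\label{se:preliminaries}

Graphs are finite and simple. A \emph{linear forest} is a graph whose connected components are paths, possibly single vertices. A \emph{triangulation} is a maximal planar graph.

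We draw on the oriented sphere. In a \emph{drawing}, vertices are distinct points and edges are simple curves that contain no vertex other than their endpoints. As usual, curves are polygonal and homeomorphisms are piecewise linear. After a small perturbation of the bends, any two edges have finitely many common points; we apply such perturbations without further mention. A drawing is \emph{planar} if edges meet only at common endpoints. The \emph{planarization} of a drawing is the plane graph obtained by turning every intersection point into a vertex.

The \emph{type} of an edge $e$ of $G_1\cup\dots\cup G_k$ is the set $\{i : e\in G_i\}$. An edge is \emph{private} if its type has one element, and \emph{shared} otherwise. Hence, a \sefe is a drawing of the union in which any two edges with intersecting types meet only at common endpoints.

An \emph{embedded graph} is a connected graph together with the \emph{rotation scheme} of one of its planar drawings, that is, the clockwise order of the edges around each vertex. Problem \esefe takes $k$ embedded graphs on the same vertex set and asks for a \sefe that respects all the rotation schemes. A triangulation has a unique planar rotation scheme, up to reflection.

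We use the following standard facts.
\begin{description}
\item[(F1)] In a planar drawing, let $u$ and $v$ be vertices of distinct connected components that are incident to a common face $f$. Then edge $(u,v)$ can be drawn in $f$, reaching $u$ and $v$ through any prescribed angles of $f$, and it does not split $f$. A planar drawing of a forest has a single face.
\item[(F2)] Any two planar drawings of an embedded graph are related by an orientation-preserving homeomorphism that maps each vertex and each edge to its counterpart.
\item[(F3)] In a connected open region, any sequence of distinct points can be mapped to any other such sequence of the same finite length by an orientation-preserving homeomorphism that fixes everything outside the region.
\end{description}

Let $K$ be a connected plane graph and let $X$ be a set of degree-$1$ vertices of $K$, all incident to the same face $f$. The boundary walk of $f$, traversed with $f$ on its left, visits each vertex of $X$ exactly once. We call the resulting cyclic order the \emph{order of $X$ around $K$}.

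\begin{lemma}\label{le:order}
Let $K$ and $K'$ be connected plane graphs with disjoint drawings. Let $X$ be a set of degree-$1$ vertices of $K$ incident to the face $f$ of $K$ that contains $K'$. Let $X'$ be a set of degree-$1$ vertices of $K'$ incident to the face $f'$ of $K'$ that contains $K$.
\begin{enumerate}
\item[(a)] If $K$ contains two vertex-disjoint paths, one between $p,p'\in X$ and one between $q,q'\in X$, then $\{p,p'\}$ and $\{q,q'\}$ do not alternate around $K$.
\item[(b)] Suppose that $x_j\in X$ is joined to $x'_j\in X'$, for $j=1,\dots,h$, by pairwise disjoint simple curves whose interiors avoid $K\cup K'$. Then the order of $x_1,\dots,x_h$ around $K$ is the reverse of the order of $x'_1,\dots,x'_h$ around $K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Place a new vertex in $f$ and join it to $p,p',q,q'$ without crossings. Together with the two paths, this gives two cycles whose only common point is the new vertex. If the pairs alternated, then the cycles would cross at this point, contradicting the Jordan curve theorem.

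(b) The complement of $f$ is connected, contains $K$, and avoids $K'$, so it lies in $f'$. Thus the complements of $f$ and of $f'$ are disjoint. Since $f$ and $f'$ are open disks, sufficiently thin closed neighborhoods of their complements are two disjoint closed disks. The boundaries of these disks follow the boundary walks of $f$ and $f'$. The $j$-th curve crosses the first boundary once, next to $x_j$, and the second boundary once, next to $x'_j$. Hence the curves traverse the annulus between the disks without meeting each other, and they appear around the two disks in opposite orders.\qed
\end{proof}

\section{\sefe of Four Paths}\label{se:paths}

In this section we prove our main result. We reduce from \betp, which is \NPC~\cite{opatrny}. Its input is a finite set $S$ and a non-empty collection $\mathcal{T}$ of ordered triples of distinct elements of $S$. The question is whether $S$ has a linear order in which $\beta$ lies between $\alpha$ and $\gamma$ for every $\langle\alpha,\beta,\gamma\rangle\in\mathcal{T}$.

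We first restate the problem for cyclic orders. Let $U=S\cup\{*\}$, where $*$ is a new element. A \emph{quartet} $(p,p'\,|\,q,q')$ consists of four distinct elements of $U$. It is \emph{satisfied} by a cyclic order if $\{p,p'\}$ and $\{q,q'\}$ do not alternate in it. Replace each triple $\langle\alpha,\beta,\gamma\rangle$ with the quartets
\[
(*,\alpha\,|\,\beta,\gamma)\qquad\text{and}\qquad(\alpha,\beta\,|\,\gamma,*).
\]
Four elements can be split into two pairs in three ways, and in any cyclic order the pairs alternate for exactly one of them. So both quartets are satisfied if and only if $\{*,\beta\}$ alternates with $\{\alpha,\gamma\}$, that is, if and only if $\beta$ lies between $\alpha$ and $\gamma$ once the cyclic order is cut at $*$. Let $Q_1,\dots,Q_m$ be all the quartets. Then $\langle S,\mathcal{T}\rangle$ is a positive instance if and only if some cyclic order of $U$ satisfies $Q_1,\dots,Q_m$.

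All our reductions contain the same instance, which we call the \emph{core}. Its edges have the types
\[
\tA=\{1,2\},\qquad \tB=\{2,3\},\qquad \tC=\{3,4\},\qquad \tD=\{4,1\}.
\]
Thus, $\tA$-edges may cross $\tC$-edges, $\tB$-edges may cross $\tD$-edges, and no other crossing is allowed. The core is built as follows.

\begin{description}
\item[Terminals.] For $i=1,\dots,m$ and $u\in U$, there are a \emph{left terminal} $x_i^u$ and a \emph{right terminal} $y_i^u$.
\item[Strands.] For each $u\in U$, there are $\tA$-edges $(x_i^u,y_i^u)$, for $i=1,\dots,m$, and $\tC$-edges $(y_i^u,x_{i+1}^u)$, for $i=1,\dots,m-1$. We call them \emph{strands}.
\item[Hubs.] For each quartet $Q_i=(p,p'\,|\,q,q')$, a new vertex is joined by $\tB$-edges to $x_i^p$ and $x_i^{p'}$, and another new vertex is joined by $\tB$-edges to $x_i^q$ and $x_i^{q'}$. Every remaining terminal, left or right, is joined by a $\tB$-edge to a new vertex of its own. The new vertices are \emph{left hubs} or \emph{right hubs}, according to their terminals.
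\item[Connecting paths.] A path $P_L$ of $\tD$-edges starts at a new vertex $\ell$ and then visits the left hubs, in any order. A path $P_R$ of $\tD$-edges starts at a new vertex $r$ and then visits the right hubs, in any order.
\item[Gate.] Strand $(x_1^*,y_1^*)$ is subdivided by a vertex $o$ into two $\tA$-edges; we still regard it as one strand. The \emph{gate} is a path $(s,o,o',t)$, where $s$, $o'$, and $t$ are new vertices. Edges $(s,o)$ and $(o,o')$ have type $\tC$, and edge $(o',t)$ has type $\tA$.
\end{description}

We call $s,\ell,t,r$ the \emph{ports}. Each port is incident to one edge of the core, and the union graph remains connected when the ports are deleted. Let $L$ be the graph formed by $P_L$ and the $\tB$-edges at the left hubs. Define $R$ in the same way from $P_R$ and the right hubs. Graphs $L$ and $R$ are connected, they have no vertex in common with each other or with the gate, and their terminals have degree $1$ in them.

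The four graphs of the core are linear forests. This is clear for $G_1$ and $G_4$, because the $\tD$-edges form two paths that are vertex-disjoint from all the $\tA$-edges and $\tC$-edges. In $G_2$ and in $G_3$ all degrees are at most $2$, since a terminal is incident to one $\tB$-edge and to at most one strand. A cycle would have to contain a strand, hence a right terminal, and hence a right hub. However, right hubs have degree $1$ in these two graphs.

The next two lemmas show that the core encodes $\langle S,\mathcal{T}\rangle$, provided that $L$ and $R$ are kept apart.

\begin{lemma}\label{le:complete}
If $\langle S,\mathcal{T}\rangle$ is a positive instance, then the core has a \sefe in a closed disk such that $s,\ell,t,r$ appear in this cyclic order on the boundary and all the rest lies in the interior.
\end{lemma}

\begin{proof}
Cut a cyclic order satisfying all the quartets to obtain a linear order $\mathcal{O}$ of $U$. We draw in the square $[-2,2]^2$. Place the left terminals inside the square on the vertical line with abscissa $-1$, and the right terminals on the one with abscissa $1$. On each line, sort them from top to bottom by their index $i$, breaking ties according to $\mathcal{O}$. Put $s=(0,2)$, $o'=(0,0)$, $t=(0,-2)$, $\ell=(-2,0)$, and $r=(2,0)$, and draw the gate along the segment from $s$ to $t$.

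The $\tA$-strands have the same top-to-bottom order at their left and right ends. Draw each of them as two segments with a bend strictly between $s$ and $o'$, placing the bends in this same order. Put $o$ at the bend of its strand. Draw the $\tC$-strands in the same way, with bends strictly between $o'$ and $t$. Strands of the same type are then disjoint. Moreover, $\tA$-strands cross the gate only in its $\tC$-edges, and $\tC$-strands cross it only in its $\tA$-edge.

Draw the $\tB$-edges of $L$ to the left of the left terminals, as follows. Each hub with two terminals lies on an arc joining them. The two arcs of a quartet can be drawn disjoint, as the quartet is satisfied, and arcs of distinct quartets span disjoint intervals. Every other left hub is placed very close to its terminal. Next, draw $P_L$ as any simple curve that starts at $\ell$, visits the left hubs in the required order, and otherwise stays in the open rectangle $(-2,-1)\times(-2,2)$. This curve crosses only $\tB$-edges. Graph $R$ is drawn symmetrically.\qed
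\end{proof}

\begin{lemma}\label{le:sound}
If the core has a \sefe in which the drawings of $L$ and $R$ are disjoint, then $\langle S,\mathcal{T}\rangle$ is a positive instance.
\end{lemma}

\begin{proof}
Let $K$ and $K'$ be the planarizations of the drawings of $L$ and $R$. They are connected and disjoint, and the terminals have degree $1$ in them. Each of $\tA$ and $\tC$ intersects each of $\tB$ and $\tD$, so the interiors of the strands avoid $K\cup K'$. Every terminal is an end of a strand. Hence all the left terminals are incident to the face of $K$ containing $K'$, and all the right terminals are incident to the face of $K'$ containing $K$.

Let $\lambda_i$ be the cyclic order of $U$ given by the terminals $x_i^u$ around $K$, and let $\rho_i$ be the one given by the terminals $y_i^u$ around $K'$. Strands of the same type are pairwise disjoint. By Lemma~\ref{le:order}(b), the $\tA$-strands force $\rho_i$ to be the reverse of $\lambda_i$, and the $\tC$-strands force $\lambda_{i+1}$ to be the reverse of $\rho_i$. Therefore $\lambda_1=\dots=\lambda_m$.

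Consider a quartet $Q_i=(p,p'\,|\,q,q')$. Its two hubs provide a path from $x_i^p$ to $x_i^{p'}$ and a path from $x_i^q$ to $x_i^{q'}$. These paths have no common vertex and consist of $\tB$-edges, so their drawings are disjoint. They thus correspond to vertex-disjoint paths of $K$. By Lemma~\ref{le:order}(a), the order $\lambda_i=\lambda_1$ satisfies $Q_i$. Hence $\lambda_1$ satisfies all the quartets.\qed
\end{proof}

To turn linear forests into spanning paths without creating further shared edges, we use a classical exchange argument.

\begin{lemma}\label{le:completion}
Let $\Phi$ be a graph of maximum degree at most $\Delta$, and let $F$ be a linear forest with at least $2\Delta+4$ components. In polynomial time one can extend $F$ to a path on the same vertex set by adding only edges that are not in $\Phi$.
\end{lemma}

\begin{proof}
Join the components of $F$ arbitrarily into a directed cycle, and call the added edges \emph{connectors}. There is one connector per component. Suppose that a connector $(u,v)$ belongs to $\Phi$. At most three connectors are incident to $u$ or $v$. At most $2\Delta$ connectors $(u',v')$ are such that $(u,u')\in\Phi$ or $(v,v')\in\Phi$. Choose a connector $(u',v')$ of neither kind, and replace $(u,v)$ and $(u',v')$ with $(u,u')$ and $(v,v')$. The result is a spanning cycle that contains $F$ and has fewer connectors in $\Phi$. Direct it again and repeat until no connector is in $\Phi$. Finally, delete one connector.\qed
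\end{proof}

\begin{theorem}\label{th:paths}
For every $k\ge4$, \sefe is \NPC even if each of the $k$ input graphs is a path spanning the whole vertex set.
\end{theorem}

\begin{proof}
Membership in \NP is known~\cite{gjpss,sss}. For the hardness, we surround the core with a cycle that no shared edge can cross, although no input graph contains it.

For $h\in\{1,2,3,4\}$, let $\overline{h}$ be the type $\{1,2,3,4\}\setminus\{h\}$. Add to the core a cycle, called the \emph{frame}, that visits $s,\ell,t,r$ in this order. Between any two consecutive ports it has a \emph{side}, which is a path of six edges whose internal vertices are new. The four middle edges of each side have types $\overline{1},\overline{2},\overline{3},\overline{4}$. At a port whose edge in the core has type $\{i,j\}$, the two edges of the frame have types $\overline{i}$ and $\overline{j}$.

Let $F_1,\dots,F_4$ be the resulting graphs. Each index occurs in exactly two of the types $\{i,j\}$, $\overline{i}$, and $\overline{j}$. Hence the ports have degree $2$ in each $F_h$, and all degrees in $F_h$ are at most $2$. A cycle of $F_h$ cannot lie in the core, so it would contain an entire side. This is impossible, as every side has an edge of type $\overline{h}$. Thus $F_1,\dots,F_4$ are linear forests. We prove that they have a \sefe if and only if $\langle S,\mathcal{T}\rangle$ is a positive instance.

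Suppose that $\langle S,\mathcal{T}\rangle$ is positive. Draw the core as in Lemma~\ref{le:complete}, and draw the frame along the boundary of the disk. This is a \sefe.

Suppose that $F_1,\dots,F_4$ have a \sefe. A type of size three intersects every type of size at least two. So the frame is a simple closed curve that meets the core only at the ports. The core is connected after the deletion of the ports, and each port is adjacent to the rest of it. Hence the whole core, except for the ports, lies in the interior of one of the two disks bounded by the frame. The gate may cross itself, but its drawing contains a simple arc from $s$ to $t$, and this arc separates $\ell$ from $r$ in the disk. Graphs $L$ and $R$ do not meet the gate, because they have no vertex on it and their types intersect both $\tA$ and $\tC$. They are connected, and they contain $\ell$ and $r$, respectively. Therefore their drawings are disjoint, and $\langle S,\mathcal{T}\rangle$ is positive by Lemma~\ref{le:sound}.

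It remains to obtain $k$ spanning paths. Let $F_5,\dots,F_k$ have no edges, and add $4k+4$ isolated vertices to the instance. For $h=1,\dots,k$ in turn, extend $F_h$ to a spanning path $G_h$ by Lemma~\ref{le:completion}, where $\Phi$ is the current union graph and $\Delta=2k$. All the new edges are private. A \sefe of the paths restricts to a \sefe of the forests. Conversely, a \sefe of the forests extends to the paths by (F1), one private edge at a time.\qed
\end{proof}

The number of paths in Theorem~\ref{th:paths} is optimal, unless $\mathcal{P}=\mathcal{NP}$. This follows from a simple observation, whose necessity part is the idea behind the three paths of Brass \emph{et al.}~\cite{brass}.

\begin{proposition}\label{pr:three}
Three forests have a \sefe if and only if their shared edges form a planar graph. This can be tested in linear time.
\end{proposition}

\begin{proof}
Any two subsets of $\{1,2,3\}$ of size at least two intersect, so no two shared edges cross in a \sefe. Conversely, a planar drawing of all the vertices and all the shared edges extends to each of the forests by (F1). Planarity can be tested in linear time~\cite{ht}.\qed
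\end{proof}

\section{\esefe}\label{se:embedded}

A path has only one rotation scheme, so Theorem~\ref{th:paths} shows that \esefe is \NPH for every $k\ge4$. In that proof, every two of the first four graphs share edges of the frame. In this section we show that a single cycle of length at least four in the pattern is enough, and that such a cycle is needed.

We use the following way to triangulate a face with boundary walk $v_1,\dots,v_d$, where $d\ge3$. Take new vertices $w_1,\dots,w_d$ and join $w_a$ to $w_b$ whenever $1\le|a-b|\le2$. This is a maximal outerplanar graph; let $r_1,\dots,r_d$ be its outer cycle. Place it in the face, and join each $r_j$ to $v_j$ and to $v_{j+1}$, with indices modulo $d$. The graph remains simple, all the new faces are triangles, and every new edge has a new endpoint. We say that the face is \emph{filled} with $w_1,\dots,w_d$.

\begin{lemma}\label{le:np}
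\esefe is in \NP.
\end{lemma}

\begin{proof}
Guess a face $f_i$ of each $G_i$. Add a star $K_{1,3}$ on new vertices to all the graphs, with the same rotation scheme in each of them. In $G_i$, place the star in $f_i$, connect one of its leaves to a vertex of $f_i$ by a path of length two, and fill every face. The vertices used for these last two operations are new for each $i$, and are isolated in the other graphs. Apart from isolated vertices, each resulting graph $G'_i$ is a triangulation.

Suppose that the embedded graphs have a \sefe. Draw the star in a small empty disk, and let $f_i$ be the face of $G_i$ containing it. By (F2), the drawing extends to each $G'_i$. Conversely, in any \sefe of $G'_1,\dots,G'_k$ each triangulation has either the intended rotation scheme or its reflection. Because of the common star, all of them are reflected or none is. So the drawing or its mirror image solves the original instance. The lemma follows since \sefe is in \NP~\cite{gjpss,sss}.\qed
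\end{proof}

Let $C_k$ be the cycle $(1,2,\dots,k)$. With prescribed embeddings, a single vertex can do the work of the frame.

\begin{theorem}\label{th:cfour}
\esefe with pattern $C_4$ is \NPC, even if $G_2$, $G_3$, and $G_4$ are paths and $G_1$ is a subdivision of $K_{1,4}$.
\end{theorem}

\begin{proof}
Membership in \NP follows from Lemma~\ref{le:np}. Add to the core a vertex $z$, the $\tA$-edges $(z,s)$ and $(z,t)$, and the $\tD$-edges $(z,\ell)$ and $(z,r)$. We call the result the \emph{closed core}. All four new edges belong to the first graph, and we prescribe the order $s,\ell,t,r$ for the neighbors of $z$ in it. We prove that the closed core has a \sefe respecting this order if and only if $\langle S,\mathcal{T}\rangle$ is a positive instance.

Suppose that $\langle S,\mathcal{T}\rangle$ is positive. Draw the core as in Lemma~\ref{le:complete}, and draw $z$ and its edges outside the disk without crossings. Reflect the drawing if the order around $z$ is the reverse of the prescribed one.

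Suppose that the closed core has a \sefe respecting the order. Consider the cycle $Z=(z,s,o,o',t)$, which may cross itself. All the degrees in its planarization are even, so the faces of the planarization can be $2$-colored with different colors on the two sides of every edge. The cycle passes through $z$ once, and edges $(z,\ell)$ and $(z,r)$ leave it on opposite sides. They therefore enter distinct faces. Cycle $Z$ consists of $\tA$-edges and $\tC$-edges, so no $\tB$-edge or $\tD$-edge meets it at a point other than $z$. It follows that $L$ and $R$ lie in distinct faces, and $\langle S,\mathcal{T}\rangle$ is positive by Lemma~\ref{le:sound}.

We now make the graphs connected. The second, third, and fourth graph of the closed core are linear forests. The first graph is a forest in which $z$ is the only vertex of degree greater than $2$. The four paths leaving $z$ in it are $(z,s)$, $(z,t,o')$, and those that continue along $P_L$ and $P_R$. Add $36$ isolated vertices. Apply Lemma~\ref{le:completion}, with $\Delta=16$ and with $\Phi$ the current union graph, to the first graph without $s$, $t$, and $o'$, and then to each of the other three graphs. This yields graphs of the required form. The new edges are private and none is incident to $z$. So the pattern is $C_4$, and by (F1) the answer is unchanged.\qed
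\end{proof}

The same construction gives hardness for the original \sefe problem on triangulations. Three triangulations, in contrast, can be handled by running the algorithm of~\cite{adf} for each choice of their reflections.

\begin{theorem}\label{th:triangulations}
\sefe is \NPC for four triangulations, even with pattern $C_4$.
\end{theorem}

\begin{proof}
Let $T_1,\dots,T_4$ be the embedded trees constructed in Theorem~\ref{th:cfour}, and let $V$ be their vertex set. Each of them has one face, whose boundary walk has length $d=2|V|-2$. Let $N=256d+1$, and add a set $W$ of $N$ new vertices, identified with the integers modulo $N$. For $i=1,\dots,4$ and $j=1,\dots,N$, put
\[
w^i_j=64d(i-1)+4^{i-1}(j-1) \bmod N.
\]
Since $N$ is odd, $w^i_1,\dots,w^i_N$ is an enumeration of $W$. To construct $G_i$, first fill the face of $T_i$ with $w^i_1,\dots,w^i_d$. Then, for $j=d+1,\dots,N$, insert $w^i_j$ into the triangular face $(w^i_{j-3},w^i_{j-2},w^i_{j-1})$ and join it to these three vertices. Each $G_i$ is a triangulation on $V\cup W$.

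All the new edges are private. Indeed, the edges of $G_i$ between $V$ and $W$ end in $\{w^i_1,\dots,w^i_d\}$, and these four sets are pairwise disjoint. The endpoints of an edge of $G_i$ inside $W$ differ by $\pm4^{i-1}$, $\pm2\cdot4^{i-1}$, or $\pm3\cdot4^{i-1}$, and these $24$ residues are distinct because $N>384$. So the pattern is still $C_4$.

In a \sefe of $G_1,\dots,G_4$, the tree $T_1$ has its prescribed rotation scheme up to reflection, as $G_1$ is a triangulation. The other trees are paths. Hence the restriction to the trees, or its mirror image, solves the embedded instance.

Conversely, consider a \sefe of the embedded trees, and place the vertices of $W$ at arbitrary distinct points not on any tree. By (F2), the drawing of $T_i$ extends to a planar drawing of $G_i$. By (F3), applied to the only face of $T_i$, we can move the vertices of $W$ to the chosen points without changing the drawing of $T_i$. Doing this for each $i$ gives a \sefe of $G_1,\dots,G_4$.\qed
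\end{proof}

\subsection{A Dichotomy for All Patterns}

In a longer cycle, the types of the $\tC$-edges and of the $\tD$-edges no longer intersect. We keep these edges apart with nested triangles, which the intermediate graphs hand on to one another.

\begin{lemma}\label{le:ck}
For every $k\ge5$, \esefe with pattern $C_k$ is \NPH.
\end{lemma}

\begin{proof}
Start from the closed core, and change the type of the $\tD$-edges to $\{k,1\}$. These edges form a single path $P$, composed of $P_L$, $(\ell,z,r)$, and $P_R$. No $\tC$-edge is incident to a vertex of $P$. For $j=4,\dots,k-1$, add a directed triangle $Z_j$ on a set $V_j$ of three new vertices, with edges of type $\{j,j+1\}$. Let $V_k$ consist of the vertices of $P$ and of $8k+4$ new \emph{padding} vertices. Let $V_3$ consist of the other vertices of the closed core and of another $8k+4$ padding vertices. The sets $V_3,V_4,\dots,V_k$ partition the vertex set.

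We add private edges to obtain connected graphs. Graphs $G_1$, $G_2$, and $G_3$ become trees as in Theorem~\ref{th:cfour}, with the same order around $z$ in $G_1$. For $4\le j\le k$, graph $G_j$ contains those among $Z_{j-1}$ and $Z_j$ that are defined. It is composed of the following \emph{pieces}, in this order:
\begin{enumerate}
\item a path spanning all the sets $V_h$ that precede the triangles of $G_j$, which contains the $\tC$-edges if $j=4$;
\item the one or two triangles of $G_j$, by increasing index, each being a piece; and
\item a path spanning all the sets $V_h$ that follow the triangles of $G_j$, which contains $P$ if $j=k$.
\end{enumerate}
Any two consecutive pieces are joined by one edge, called a \emph{link}. A link that is incident to a path ends at a padding vertex that no other link uses. We choose the links of all the graphs first; they are pairwise distinct. We then construct the paths one by one with Lemma~\ref{le:completion}, where $\Phi$ is the current union graph and $\Delta=4k$. Thus all the added edges are private, and the pattern is $C_k$. In the embedding of $G_j$, the link from a triangle to the previous piece leaves the triangle on its left, and the link to the next piece leaves it on its right. The other rotations are arbitrary.

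Suppose that the instance has a \sefe. Let $I_j$ be the open disk to the right of $Z_j$. By the embedding of $G_4$, the $\tC$-edges avoid $I_4$. By the embedding of $G_k$, path $P$ lies in $I_{k-1}$. For $5\le j\le k-1$, the embedding of $G_j$ places $Z_j$ in $I_{j-1}$ and places $Z_{j-1}$ to the left of $Z_j$. So the connected set $I_j\cup Z_j$ avoids $Z_{j-1}$ and meets $I_{j-1}$, which gives $I_j\subseteq I_{j-1}$. Hence $P$ lies in $I_4$, and no $\tC$-edge meets a $\tD$-edge. All the other restrictions of the closed core are enforced by $G_1$, $G_2$, and $G_3$. By the proof of Theorem~\ref{th:cfour}, $\langle S,\mathcal{T}\rangle$ is a positive instance.

Suppose that $\langle S,\mathcal{T}\rangle$ is a positive instance, and draw the closed core as in Theorem~\ref{th:cfour}. Then $P$ is a simple arc, and a thin neighborhood of it contains no other vertex and meets no $\tC$-edge. In this neighborhood, draw $Z_4,\dots,Z_{k-1}$ as nested closed curves around $P$, from the outermost to the innermost, each with $P$ on its right. These curves cross only $\tA$-edges and $\tB$-edges, whose types are disjoint from theirs. Put the padding vertices of $V_3$ to the left of $Z_4$, and those of $V_k$ to the right of $Z_{k-1}$. Now draw the private edges of each graph one at a time. Each of them joins distinct components of its graph, on a common face that contains the angles required by the embedding. So (F1) completes the drawing to a \sefe.\qed
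\end{proof}

For the positive side we rely on the theorem of Angelini, Di Battista, and Frati~\cite{adf} that the existence of a \sefe of three graphs with prescribed planar embeddings can be decided in quadratic time.\footnote{If embeddings are taken to include an outer face, it suffices to try all the triples of outer faces.} Repeating a graph shows that the same holds for fewer than three graphs.

\begin{theorem}\label{th:dichotomy}
Let $\Pi$ be any graph. \esefe with pattern $\Pi$ is polynomial-time solvable if $\Pi$ contains no cycle of length at least four, and it is \NPC otherwise.
\end{theorem}

\begin{proof}
Suppose that $\Pi$ contains a cycle of length at least four, not necessarily induced. Assign to the vertices of this cycle the graphs of Theorem~\ref{th:cfour} or of Lemma~\ref{le:ck}, constructed with $8|V(\Pi)|+4$ extra isolated vertices before they are made connected. To every other vertex of $\Pi$, assign a spanning path of private edges, found by Lemma~\ref{le:completion} with $\Delta=4|V(\Pi)|$. By (F1), these paths do not affect the answer. Hence the problem is \NPH, and it is in \NP by Lemma~\ref{le:np}.

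Suppose now that $\Pi$ contains no such cycle. Every biconnected graph on at least four vertices has a cycle of length at least four, so every block of $\Pi$ has at most three vertices; here isolated vertices count as blocks. For each block, we test by~\cite{adf} whether its graphs have a \sefe. We claim that the instance is positive if and only if all the tests succeed.

Necessity is clear. For sufficiency, order the blocks so that each has at most one vertex in common with the union of the previous ones. Let $\Gamma$ be a \sefe of the graphs in the previous blocks, and let $\Gamma'$ be a \sefe of the graphs in the next block. If there is a common vertex $c$, then by (F2) we can apply an orientation-preserving homeomorphism to $\Gamma'$ so that $G_c$ is drawn as in $\Gamma$. Otherwise, by (F3) we can make the positions of the vertices agree. In both cases $\Gamma'$ remains a \sefe respecting the embeddings. Every edge of $\Pi$ between a new vertex of the block and an earlier vertex is incident to $c$. Therefore, every edge drawn in both $\Gamma$ and $\Gamma'$ belongs to $G_c$, and there is no such edge if $c$ does not exist. So the union of $\Gamma$ and $\Gamma'$ is a \sefe of all the graphs considered so far, and the claim follows by induction.\qed
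\end{proof}

\section{Conclusions}\label{se:conclusions}

We proved that \sefe is \NPC for four paths and for four triangulations, and we classified \esefe for every pattern. Together with~\cite{adf,fpr,gjpss}, this shows exactly when each source of difficulty appears. For two graphs the problem is tractable. For three graphs it is hard only because embeddings have to be chosen. From four graphs on, it is hard even if each graph has a single embedding.

Some questions remain open. In Theorem~\ref{th:paths}, the $24$ edges of the frame belong to three paths each. Is the problem still hard for four paths if every edge belongs to at most two of them? Does the dichotomy of Theorem~\ref{th:dichotomy} hold for trees, or even for paths? Is \sefe hard for a constant number of matchings? Finally, we have not classified the patterns for graphs whose embeddings can be chosen. There, a single edge is tractable~\cite{fpr} and a triangle is hard~\cite{gjpss}, so by Theorem~\ref{th:triangulations} every tractable pattern has girth at least five, unless $\mathcal{P}=\mathcal{NP}$.

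\end{document}
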